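\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Erfc}{\operatorname{Erfc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
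\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Logarithmic terms for game-theoretic $p$-caloric functions]{Logarithmic terms and time-invariant level surfaces for game-theoretic $p$-caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the game-theoretic $p$-heat equation in a possibly unbounded domain of $\RR^N$, with initial value $0$ and boundary value $1$. For $1<p<\infty$ we obtain its short-time expansion to all orders, away from the cut locus. When $p\ne2$ the expansion is not a power series: it contains a term $t^4\log t$, proportional to the squared gradient of the mean curvature of the boundary. We deduce that one time-invariant level surface imposes on the boundary the Weingarten relation conjectured by Berti and Magnanini and, for $p\neq 2$, also constant mean curvature. A connected boundary is then a hyperplane, a sphere or a spherical cylinder. This holds unconditionally for $N\le3$, and in every dimension if the boundary misses arbitrarily large balls or is an entire graph. For $p=\infty$ the conjecture fails, and we characterize the domains that occur.
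\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, the {\it game-theoretic} or {\it normalized $p$-laplacian} acts on a function with non-vanishing gradient by the rule
$$
\De_p^Gu=\frac1p\left\{\De u+(p-2)\,\frac{\lan\na^2u\,\na u,\na u\ran}{|\na u|^2}\right\},
$$
and $\De^G_\infty$ is obtained by letting $p\to\infty$. This operator governs tug-of-war games with noise (\cite{PS}, \cite{MPR}). It is homogeneous of degree one, but it is additive only for $p=2$.

Throughout the paper, $\Om\subset\RR^N$, $N\ge2$, is a domain of class $C^2$, bounded or not, with non-empty boundary $\Ga$. We write $d$ for the distance from $\Ga$, $\nu$ for the interior unit normal, $\ka_1,\dots,\ka_{N-1}$ for the principal curvatures with respect to $\nu$, and $H$ for their sum. We study the bounded viscosity solution of
\begin{equation}\label{problem}
u_t=\De_p^Gu\ \mbox{ in }\Om\times(0,\infty),\quad u=0\ \mbox{ on }\Om\times\{0\},\quad u=1\ \mbox{ on }\Ga\times(0,\infty).
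\end{equation}
Berti and Magnanini \cite{BM} extended to this problem a formula of Varadhan \cite{Va}. With $p'=p/(p-1)$, they showed that
\begin{equation}\label{varadhan}
\lim_{t\to0^+}4t\log u(x,t)=-p'\,d(x)^2,
\end{equation}
uniformly on compact subsets of $\ol\Om$. They also computed the leading behaviour of the integral and of the $q$-means of $u$ on a ball of radius $R$ touching $\Ga$ at a point $y$. This involves the function
$$
\Pi_\Ga(y)=\prod_{j=1}^{N-1}\bigl[1-R\,\ka_j(y)\bigr].
$$

A main purpose of such formulas is the study of {\it time-invariant level surfaces}. By this we mean a connected $C^1$ hypersurface $\Si\subset\Om$, without boundary and closed in $\RR^N$, on which $u(\cdot,t)$ is constant for each $t>0$. We shall only need this for a sequence of times tending to zero; for discrete-time conditions in the linear case see \cite{CP}, \cite{BMM}. By \eqref{varadhan}, $\Si$ lies at a constant distance $R$ from $\Ga$.

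For $p=2$, Magnanini and Sakaguchi \cite{MS1} used a balance law for the heat equation to show that
\begin{equation}\label{weingarten}
\Pi_\Ga\ \mbox{ is constant on }\ \Ga.
\end{equation}
If $\Ga$ is compact, a theorem of Alexandrov then makes it a sphere. The non-compact case is harder, since \eqref{weingarten} has many complete solutions. Hyperplanes were characterized under various global assumptions, mostly for entire graphs with additional properties, in \cite{MS2}, \cite{MS3}, \cite{Sa}. For the companion Cauchy problem in $\RR^3$, Magnanini, Peralta-Salas and Sakaguchi \cite{MPeS} obtained a classification from a second coefficient of the expansion. For $p\ne2$ no balance law is available, and \eqref{weingarten} was left as a conjecture in \cite{BM}, for all $1<p\le\infty$.

Our first aim is the complete short-time expansion of $u$ for $1<p<\infty$. Suppose that $x\in\Om$ has a unique nearest point $y\in\Ga$, at distance $R$, that $\ka_j(y)<1/R$ for all $j$, and that $\Ga$ is smooth near $y$. In Theorem \ref{th:expansion} we expand $u(x,t)$ to all orders. The first terms are
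\begin{multline}\label{main}
\log u(x,t)=\log\Erfc\left(\frac{\sqrt{p'}\,R}{2\sqrt t}\right)-\frac{\log\Pi_\Ga(y)}{2(p-1)}+e_1(x)\,t+e_2(x)\,t^2+e_3(x)\,t^3\\
-\frac{8\,(p-1)(p-2)}{p^4}\,\frac{|\na H(y)|^2}{R^4}\;t^4\log t+O(t^4),
\end{multline}
where $\Erfc$ is the complementary error function and $\na H$ is the tangential gradient. The term $t^4\log t$ has no counterpart for the heat equation. It comes from a resonance in the boundary layer, and it carries to $x$ a quantity that depends on $\Ga$ alone.

Our second aim is to classify time-invariant level surfaces when $\Ga$ is connected. The constant term in \eqref{main} proves the conjecture \eqref{weingarten} for $1<p<\infty$. For $p\ne2$, the logarithmic term forces $H$ to be constant too (Theorem \ref{th:curvatures}). We then prove a rigidity theorem for hypersurfaces that satisfy both conditions, and reach the following conclusion (Theorem \ref{th:classification}).

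\smallskip
{\it Let $1<p<\infty$, $p\ne2$, and let $\Ga$ be connected. Assume that $N\le3$, or that $\RR^N\setminus\Ga$ contains arbitrarily large balls, or that $\Ga$ is an entire graph. Then $u$ has a time-invariant level surface if and only if $\Ga$ is a hyperplane, a sphere or a spherical cylinder.}
\smallskip

No convexity, growth, topological or uniform regularity condition is added. The classification leaves one case undecided: $N\ge4$, with $\Ga$ uniformly saddle-shaped and within bounded distance of every point of $\RR^N$. It also says nothing about $p=2$, where the logarithm disappears. For $p=\infty$ the conjecture is false, and Theorem \ref{th:infinity} determines the admissible domains in every dimension.

Formula \eqref{main} is proved in Section \ref{sec:asymptotics}. We build an approximate solution that is accurate both in the boundary layer and at finite distance from $\Ga$, and we turn it into two barriers. The construction follows the general scheme of matched asymptotic expansions (\cite{Il}), organized by degrees of homogeneity as in \cite[Chapter 7]{Me}. The symmetry results are in Section \ref{sec:symmetry}. The idea of reading an equation for the gradient of a curvature function from a higher coefficient appears in \cite{MPeS}; Savo \cite{Sv} used all the coefficients of the heat flow at the boundary in a related problem. Our geometric argument starts from a Simons-type identity, as in the work of Nomizu and Smyth \cite{NS} on hypersurfaces of constant mean and scalar curvature; see \cite{Nu}, \cite{GeT} for later results on that problem. The facts on viscosity solutions that we use are listed in the appendix.

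\section{Higher-order asymptotics}\label{sec:asymptotics}

In this section $1<p<\infty$. In all proofs we use $t/p'$ as the time variable, and still call it $t$. The equation becomes
\begin{equation}\label{normalized}
u_t=\cA u,\qquad \cA u=a\,\De u+(1-a)\,\frac{\lan\na^2u\,\na u,\na u\ran}{|\na u|^2},\qquad a=\frac1{p-1},
\end{equation}
and \eqref{varadhan} becomes $4t\log u\to-d^2$.

\subsection{An auxiliary one-dimensional problem}

For $s\ge0$ and $t>0$ we set $\xi=s/\sqrt t$, $z=t/s^2$, and
$$
E=E_0=\Erfc(\xi/2),\qquad E_{-1}=-\pa_sE,\qquad E_l=\int_s^\infty E_{l-1}(\si,t)\,d\si\quad(l\ge1).
$$
These functions are positive and solve $w_t=w_{ss}$. Let $m=E/E_{-1}$. The classical expansion of $\Erfc$ (\cite[Chapter 7]{AS}) gives, as $\xi\to\infty$,
\begin{equation}\label{mills}
m\sim\frac{2t}s\,(1-2z+12z^2-120z^3+\cdots),\qquad \frac{2t}m\sim s\,(1+2z-8z^2+80z^3+\cdots).
\end{equation}

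For integers $n,k\ge0$, let $\cH^{n,k}$ be the space of functions $h=t^{n/2}F(\xi)$, with $F\in C^\infty[0,\infty)$, that have an expansion
\begin{equation}\label{class}
h\sim s^n\sum_{i\ge k}z^i\,p_i(\log\xi)\quad\mbox{as }\ \xi\to\infty.
\end{equation}
Here the $p_i$ are polynomials, and the expansion can be differentiated term by term any number of times. We call $n$ the {\it degree} of $h$, and say that $h$ is {\it log-free} if all the $p_i$ are constant. We have that
$$
\cH^{n,k}\,\cH^{n',k'}\subset\cH^{n+n',k+k'},\qquad \pa_s\cH^{n+1,k}\subset\cH^{n,k}.
$$
Moreover
$$
s\in\cH^{1,0},\qquad t\in\cH^{2,1},\qquad m,\ \frac{2t}m-s\in\cH^{1,1},\qquad \frac{E_l}{E}\in\cH^{l,l}\quad(l\geq 0),
$$
and all these functions are log-free.

The model operator is
$$
\cL\chi=\frac tE\,(\pa_t-\pa_s^2)(E\chi)=(t\pa_t+s\pa_s)\chi+\Bigl[\Bigl(\frac{2t}m-s\Bigr)\pa_s-t\,\pa_s^2\Bigr]\chi .
$$
The operator in brackets preserves the degree and raises $k$ by one, while
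\begin{equation}\label{euler}
(t\pa_t+s\pa_s)\bigl[s^nz^iq(\log\xi)\bigr]=s^nz^i\,\bigl[(n-i)\,q+\tfrac12\,q'\bigr](\log\xi).
\end{equation}

\begin{lem}\label{lem:ode}
Let $n\ge1$ and $f\in\cH^{n,1}$. There is $\chi\in\cH^{n,1}$ such that $\cL\chi=f$ and $\chi=0$ for $s=0$. It is the only solution of the form $t^{n/2}\Phi(\xi)$ with $\Phi(0)=0$ and $\Phi$ of polynomial growth.
\end{lem}

\begin{proof}
The map $q\mapsto(n-i)q+q'/2$ is onto on polynomials. By \eqref{euler}, we can thus solve the equation term by term in \eqref{class}. Summing the series by Borel's lemma, we are reduced to the case $f=t^{n/2}F(\xi)$ with $F$ rapidly decreasing, together with its derivatives.

Write $E_n/E=t^{n/2}Y(\xi)$. This is a positive solution of the homogeneous equation, and it belongs to $\cH^{n,1}$. For $\Phi=YZ$ the equation reads
$$
-(\varpi Z')'=\varpi F/Y,\qquad \varpi=Y^2E^2e^{\xi^2/4}\asymp\xi^{-2n-2}e^{-\xi^2/4}\quad(\xi\to\infty).
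$$
The choice $Z'=\varpi^{-1}\int_\xi^\infty\varpi F/Y$, $Z(\infty)=0$, gives a rapidly decreasing solution; its derivatives decrease rapidly by the equation. Adding a multiple of $E_n/E$, we meet the condition at $s=0$. Uniqueness holds because $Y(0)>0$ and the other homogeneous solution, $Y\int_0^\xi\varpi^{-1}$, grows faster than any power.
\end{proof}

\begin{lem}[A resonance]\label{lem:resonance}
The solution $\chi_*\in\cH^{4,1}$ of $\cL\chi_*=t\,[s^2-\pa_s(s^2m)]$ that vanishes for $s=0$ satisfies, for some constant $c$,
$$
\chi_*\sim s^4\Bigl[\frac13\,z-\frac43\,z^2+\frac43\,z^3+(64\log\xi+c)\,z^4+\cdots\Bigr].
$$
\end{lem}

\begin{proof}
By \eqref{mills}, the right-hand side of the equation is $s^4(z-2z^2-4z^3+72z^4+\cdots)$. Up to terms that contain $z^5$,
\begin{align*}
\cL(s^4z)&=s^4(3z+2z^2-16z^3+160z^4), & \cL(s^4z^2)&=2s^4z^2,\\
\cL(s^4z^3)&=s^4(z^3-10z^4), & \cL\bigl(s^4z^4q(\log\xi)\bigr)&=\tfrac12\,s^4z^4q'(\log\xi).
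\end{align*}
For $i<4$ the map in \eqref{euler} is injective, so the first three coefficients are $1/3$, $-4/3$ and $4/3$. They contribute $160/3-40/3=40$ to the coefficient of $z^4$. Hence $q'/2=72-40=32$.
\end{proof}

\subsection{Approximate solutions in a tube}

Let $S$ be a smooth compact hypersurface with boundary, with unit normal $\nu_S$. Suppose that $(s,y)\mapsto y+s\,\nu_S(y)$ is a diffeomorphism of $[0,R']\times S$ onto a set $T$. We call $T$ a {\it tube} over $S$. Its boundary consists of the {\it base} $\{s=0\}$, the {\it top} $\{s=R'\}$ and the {\it side} $\{y\in\pa S\}$. In this subsection, $\ka_j$ and $H$ refer to $S$. We put
$$
J=\prod_{j}(1-s\ka_j),\qquad \eta=\pa_s\log J,\qquad \fhi^0=-\frac a2\log J .
$$
If $\na'$ and $\De'$ denote the gradient and the Laplacian on the level surfaces of $s$, then $\De=\pa_s^2+\eta\,\pa_s+\De'$.

We look for an approximate solution $U=e^\psi=E\,e^\fhi$. We have
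$$
\frac{U_t-\cA U}U=\psi_t-\cA\psi-|\na\psi|^2,\qquad \psi_s=-\frac{1-m\fhi_s}m .
$$
Set $Q=|\na'\fhi|^2$, so that $|\na\psi|^2=\psi_s^2+Q$. Using $\lan\na^2\psi\na\psi,\na\psi\ran=\frac12\lan\na|\na\psi|^2,\na\psi\ran$, we find
\begin{equation}\label{residual}
\cR[\fhi]:=t\,\frac{U_t-\cA U}U=\cL\fhi+\frac{a\,\eta\,t}m-t\,\cN[\fhi],
\end{equation}
where
\begin{equation}\label{nonlinearity}
\cN[\fhi]=\fhi_s^2+a\,(\eta\fhi_s+\De'\fhi+Q)+(1-a)\,(Q+W).
\end{equation}
Here $W=\lan\na^2\psi\na\psi,\na\psi\ran/|\na\psi|^2-\psi_{ss}$, that is,
\begin{equation}\label{W}
W=\frac{-m(1-m\fhi_s)\bigl(\frac12Q_s+\lan\na'\fhi_s,\na'\fhi\ran\bigr)-Q\,(m_s+m^2\fhi_{ss})+\frac12m^2\lan\na'Q,\na'\fhi\ran}{(1-m\fhi_s)^2+m^2Q}.
\end{equation}

Let $\cM^{n,k}$ be the space of finite sums of products $g\,h$, with $g\in C^\infty(T)$ and $h\in\cH^{n',k}$ for some $n'\ge n$. These spaces obey the same rules for products and for $\pa_s$ as the $\cH^{n,k}$, and they are preserved by derivatives in $y$. For $0<t\le1$, the elements of $\cM^{0,1}$ are bounded. Also, by \eqref{class},
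\begin{equation}\label{size}
|f|\le C\,t^{k-1/2}\ \mbox{ on }T,\quad\mbox{ if } f\in\cM^{2k-1,k},\ k\ge1.
\end{equation}
Expanding the factors $g$ in powers of $s$, we associate to each $f\in\cM^{n,k}$ its {\it homogeneous parts} $f_n,f_{n+1},\dots$. Each $f_j$ is a combination of elements of $\cH^{j,k}$ with coefficients in $C^\infty(S)$, and $f-f_n\in\cM^{n+1,k}$.

\begin{prop}[Approximate solutions]\label{prop:approximate}
For every integer $M\ge5$ there is $\fhi\in\fhi^0+\cM^{2,1}$, vanishing for $s=0$, such that $|\cR[\fhi]|\le C\,t^{M-1/2}$ on $T$ for small $t$.
\end{prop}

\begin{proof}
For $\fhi\in\fhi^0+\cM^{2,1}$, the numerator in \eqref{W} belongs to $\cM^{0,1}$. The denominator is $1-B$ with $B\in\cM^{1,1}$, so $B=O(\sqrt t)$. Replacing $1/(1-B)$ by $1+B+\dots+B^{2M}$ changes $\cR[\fhi]$ by $O(t^M)$, and we make this replacement.

Now $\cN[\fhi]$ is a polynomial, with coefficients in $\cM^{0,0}$, in the functions $\fhi$, $\fhi_s$, $m\fhi_{ss}$ and their derivatives in $y$. If we add to $\fhi$ a function $\chi\in\cM^{n,k}$, with $n\ge2$ and $k\ge1$, each of these changes by an element of $\cM^{n-1,k}$. Since $t\in\cH^{2,1}$, we obtain
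\begin{equation}\label{linearization}
\cR[\fhi+\chi]-\cR[\fhi]-\cL\chi\in\cM^{n+1,k+1}.
\end{equation}
We start from $\fhi^0$. Since $2\fhi^0_s+a\eta=0$, we have $\cR[\fhi^0]=-t\,(\fhi^0_{ss}+\cN[\fhi^0])\in\cM^{2,1}$. We improve this in two steps.

{\it Step 1.} Suppose that $f=\cR[\fhi]\in\cM^{n,1}$. Lemma \ref{lem:ode}, with $y$ as a parameter, gives $\chi$ of degree $n$ that vanishes for $s=0$ and solves $\cL\chi=-f_n$. By \eqref{linearization}, $\cR[\fhi+\chi]\in\cM^{n+1,1}$. Doing this for $n=2,\dots,2M-1$, we reach $\cR[\fhi]\in\cM^{2M,1}$.

{\it Step 2.} Suppose that $f=\cR[\fhi]\in\cM^{2M,k}$, with $1\le k<M$. Let $\zeta(\xi)$ be a smooth function equal to $0$ near $0$ and to $1$ near infinity. Modulo $\cM^{2M,k+1}$, $f$ is a finite sum of terms $\tilde g\,h_{n,j}$, where $\tilde g$ is smooth, $n\ge2M$ and $h_{n,j}=\zeta\,s^nz^k(\log\xi)^j$. The function
$$
g(s,y)=\int_0^1\te^{\,n-k-1}\,\tilde g(\te s,y)\,d\te
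$$
is smooth and solves $(n-k)g+sg_s=\tilde g$. By \eqref{euler},
$$
\cL(g\,h_{n,j})=\tilde g\,h_{n,j}+\tfrac j2\,g\,h_{n,j-1}\quad\mbox{modulo }\cM^{2M,k+1}.
$$
By descending induction on $j$, we find $\chi\in\cM^{2M,k}$, vanishing for $s=0$, with $\cL\chi+f\in\cM^{2M,k+1}$. Thus $\cR[\fhi+\chi]\in\cM^{2M,k+1}$, by \eqref{linearization}.

After the cases $k=1,\dots,M-1$ we have $\cR[\fhi]\in\cM^{2M,M}$, and \eqref{size} concludes the proof.
\end{proof}

For fixed $s>0$, the expansions \eqref{class} give
\begin{equation}\label{outer}
\fhi=\fhi^0+\sum_{i=1}^{M-1}t^i\,P_i(s,y,\log t)+O(t^{M-1/2})\quad\mbox{as }t\to0^+,
\end{equation}
where $P_i(s,y,\ell)$ is a polynomial in $\ell$. This formula can be differentiated term by term.

\begin{prop}[The first logarithm]\label{prop:log}
The polynomials $P_1,P_2,P_3$ do not depend on $\ell$, and
$$
\pa_\ell P_4=-8\,(1-a)\,a^2\,\frac{|\na H(y)|^2}{s^4}.
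$$
Moreover, each $P_i(\cdot,y,\cdot)$ is independent of $M>i$ and is determined by the Taylor series of $S$ at $y$.
\end{prop}

\begin{proof}
(i) Let $\fhi_1,\fhi_2,\dots$ be the homogeneous parts of $\fhi$. They vanish for $s=0$, and $\fhi_1=aHs/2$. For $n<2M$, the part of degree $n$ of $\cR[\fhi]$ is zero. This expresses $\cL\fhi_n$ in terms of $\fhi_1,\dots,\fhi_{n-1}$, and so determines $\fhi_n$, by Lemma \ref{lem:ode}.

If the last term in \eqref{nonlinearity} is deleted, the equation $\cR[\fhi]=0$ becomes the linear equation
$$
w_t-w_{ss}=a\,(\eta\,w_s+\De'w)\quad\mbox{for }\ w=E\,e^\fhi.
$$
We claim that it has a formal solution $E+w_1+w_2+\cdots$, where $w_n$ is a combination of the functions $s^iE_l$ with $i\ge1$, $l\ge0$ and $i+l=n$, with coefficients in $C^\infty(S)$. Indeed, expand $\eta$ and $\De'$ in powers of $s$. By induction, $(\pa_t-\pa_s^2)w_n$ is prescribed as a combination of the $s^iE_l$ with $i\ge0$, $l\ge-1$ and $i+l=n-2$. This equation is solved, by induction on $i$, through the identity
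$$
(\pa_t-\pa_s^2)(s^{i+1}E_{l+1})=2(i+1)\,s^iE_l-i(i+1)\,s^{i-1}E_{l+1}.
$$
Therefore, the homogeneous parts $\tilde\fhi_n$ of the formal series $\log(1+\sum w_n/E)$ are log-free and vanish for $s=0$.

The lowest part of $Q$ is $Q_2=\frac14a^2|\na H|^2s^2$. By \eqref{W}, the lowest part of $W$ is $-\pa_s(mQ_2)$. So the deleted term first affects $\cR[\fhi]$ in degree $4$. The uniqueness in Lemma \ref{lem:ode} gives
\begin{equation}\label{inner}
\fhi_n=\tilde\fhi_n\quad(n\le3),\qquad \fhi_4=\tilde\fhi_4+\tfrac14\,(1-a)\,a^2\,|\na H|^2\,\chi_* .
\end{equation}

(ii) Insert \eqref{outer} in the estimate $\cR[\fhi]=O(t^{M-1/2})$. The terms containing $t^i$, for $i<M$, give
\begin{equation}\label{transport}
(i+\pa_\ell+s\pa_s)\,P_i=B_i .
\end{equation}
Here $B_i$ is a polynomial in $P_1,\dots,P_{i-1}$ and their derivatives in $(s,y)$, with coefficients independent of $\ell$. The solutions of the homogeneous equation that are polynomial in $\ell$ have the form $s^{-i}\pi(y,\ell-\log s)$, with $\pi$ a polynomial in its last argument. Such a solution vanishes if it is $o(s^{-i})$ as $s\to0^+$, for fixed $\ell$.

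On the other hand, a term $g\,h$ of $\fhi$, with $h$ of degree $n$, contributes $g\,s^{n-2i}p_i(\log s-\ell/2)$ to $P_i$. This is $o(s^{-i})$ if $n>i$. Hence, up to $o(s^{-i})$, $P_i$ and its derivatives in $y$ and $\ell$ are determined by $\fhi_1,\dots,\fhi_i$.

If $P_1,\dots,P_{i-1}$ do not depend on $\ell$, then $\pa_\ell P_i$ solves the homogeneous equation. For $i=1,2,3$ it is $o(s^{-i})$, by \eqref{inner}, and hence it is zero. For $i=4$, \eqref{inner} and Lemma \ref{lem:resonance} give
$$
\pa_\ell P_4=-32\cdot\tfrac14\,(1-a)\,a^2\,|\na H|^2s^{-4}+o(s^{-4}).
$$
The remainder solves the homogeneous equation, so it is zero.

Finally, take two hypersurfaces with the same Taylor series at a point, and any two values of $M$ larger than $i$. The corresponding $\fhi_1,\dots,\fhi_i$ agree on the normal line through that point, with all their derivatives in $y$. By \eqref{transport}, the uniqueness just used, and induction on $i$, the same holds for the $P_i$.
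\end{proof}

\subsection{Barriers for problem \eqref{problem}}

\begin{lem}[Barriers from above and below]\label{lem:barriers}
Let $T$ be a tube over $S$, let $U=Ee^\fhi$ be given by Proposition \ref{prop:approximate}, and let $0<R_1<R'$. Set
$$
U^\pm=\exp\bigl(\pm C\,t^{M-1/2}\bigr)\,U\pm e^{-R_1^2/4t}.
$$
For $C$ large and $t$ small, the following statements hold.
\begin{enumerate}[(i)]
\item If $T\subset\ol\Om$ and $d\ge s$ on $T$, with strict inequality on the side, then $u\le U^+$ on $T$.
\item If $S\cap\Om=\varnothing$ and $\pa S\cap\ol\Om=\varnothing$, then $u\ge U^-$ on $T\cap\ol\Om$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $m\fhi_s=O(\sqrt t)$. Thus, for small $t$, $U_s<0$ and $U\le1$, with equality on the base. Since $\fhi$ is bounded, we also have
$$
c\,\sqrt t\;e^{-s^2/4t}\le U\le C\,e^{-s^2/4t}\quad\mbox{on }T.
$$
The operator $\cA$ is $1$-homogeneous and is not affected by adding a function of $t$. Hence, by \eqref{residual} and Proposition \ref{prop:approximate}, $U^+$ is a classical supersolution and $U^-$ is a classical subsolution, both with non-vanishing gradient.

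(i) On the base, $U^+\ge1\ge u$. On the top, $d\ge R'$, so $u\le e^{-R_1^2/4t}$ by \eqref{varadhan}. On the side, $d\ge s+\ga$ for some $\ga>0$, so $u\le U$, again by \eqref{varadhan}. Initially, $u$ vanishes on $T$ off the base. The comparison principle gives the claim; the corner at $t=0$ is treated in the appendix.

(ii) The boundary of $T\cap\Om$ is contained in the union of $\Ga$, the top and the side. On $\Ga$, $U^-\le1=u$. On the top, $U^-\le0$. At the points of the side that lie in $\ol\Om$, we have $d\le s-\ga$, where $\ga>0$ is the distance of $\pa S$ from $\ol\Om$; so $u\ge U$ there, by \eqref{varadhan}. Initially, $U^-$ vanishes off the base, and the base meets $\ol\Om$ only in $\Ga$. We conclude by comparison.
\end{proof}

\subsection{Asymptotics for general domains}

A point $x\in\Om$ is called {\it regular} if it has a unique nearest point $y\in\Ga$ and $\ka_j(y)<1/d(x)$ for all $j$. The regular points form an open set, on which $d$ is of class $C^2$. The next statement is written in the original time variable.

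\begin{thm}[Complete short-time expansion]\label{th:expansion}
Let $1<p<\infty$, let $x$ be a regular point with nearest point $y$, and set $R=d(x)$. Then
\begin{equation}\label{amplitude}
\lim_{t\to0^+}\frac{u(x,t)}{\Erfc\bigl(\sqrt{p'}R/(2\sqrt t)\bigr)}=\Pi_\Ga(y)^{-\frac1{2(p-1)}} .
\end{equation}
If $\Ga$ is of class $C^\infty$ near $y$, there are polynomials $\mathcal P_i$, determined by $N$, $p$, $R$ and the Taylor series of $\Ga$ at $y$, such that for every $M$
$$
\log\frac{u(x,t)}{\Erfc\bigl(\sqrt{p'}R/(2\sqrt t)\bigr)}=-\frac{\log\Pi_\Ga(y)}{2(p-1)}+\sum_{i=1}^{M-1}t^i\,\mathcal P_i(\log t)+O(t^{M-1/2}).
$$
The first terms are those displayed in \eqref{main}.
\end{thm}

\begin{proof}
Choose coordinates $(x',x_N)$ with $y=0$ and $\nu(y)=e_N$, so that $\Om=\{x_N>f(x')\}$ near $0$. Let $f^\pm$ be smooth functions such that $f^\pm(0)=0$, $\na f^\pm(0)=0$, $\na^2f^\pm(0)<I/R$, and $f^-<f<f^+$ in a punctured neighbourhood of $0$. Let $S^\pm$ be their graphs over $\{|x'|\le\de\}$. If $\de$ and $R'-R>0$ are small, we obtain tubes $T^\pm$ over $S^\pm$ that contain $x$, with $s(x)=R$. Part (ii) of Lemma \ref{lem:barriers} applies to $T^-$.

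We check that part (i) applies to $T^+$. The signed distance $s$ from the graph of $f^+$, taken over a small fixed ball, is smooth in a fixed neighbourhood $\mathcal U$ of the segment $[y,x]$, and $|\na s|=1$ there. Near $y$, we have $s<0$ on $\Ga\setminus\{y\}$. Every point of $[y,x]$ has $y$ as its only nearest point on $\Ga$. Hence, if $\de$ and $R'-R$ are small, any nearest point $y_1\in\Ga$ of any $x_1\in T^+$ is close to $y$, and $[y_1,x_1]\subset\mathcal U$. It follows that
$$
s(x_1)\le s(y_1)+d(x_1)\le d(x_1).
$$
Equality requires that $y_1=y$ and that $x_1$ lie on the $x_N$-axis, so it does not occur on the side. The connected set $T^+\cap\{s>0\}$ misses $\Ga$ and contains $x$, and therefore $T^+\subset\ol\Om$.

Take $R<R_1<R'$, so that $e^{-R_1^2/4t}/E(R,t)$ vanishes faster than any power of $t$. Lemma \ref{lem:barriers} then gives
\begin{equation}\label{sandwich}
\fhi^-(x,t)-C\,t^{M-1/2}\le\log\frac{u(x,t)}{E(R,t)}\le\fhi^+(x,t)+C\,t^{M-1/2},
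\end{equation}
where $\fhi^\pm$ are the functions of Proposition \ref{prop:approximate} for $S^\pm$.

To prove \eqref{amplitude}, we take $f^\pm=\frac12\lan\na^2f(0)x',x'\ran\pm\ve|x'|^2$ and let first $t$, and then $\ve$, tend to $0$. If $f$ is smooth, we take $f^\pm=f\pm e^{-1/|x'|^2}$. By Proposition \ref{prop:log}, the two sides of \eqref{sandwich} then have the same expansion \eqref{outer}. We finally return to the original time, and note that
$$
\frac{(1-a)\,a^2}{(p')^4}=\frac{(p-1)(p-2)}{p^4}.\qedhere
$$
\end{proof}

\section{Symmetry results}\label{sec:symmetry}

In this section $\Ga$ is connected.

\subsection{Curvature conditions}

\begin{lem}\label{lem:parallel}
Let $1<p\le\infty$ and let $\Si$ be a time-invariant level surface. Then $\Si=\{x\in\Om: d(x)=R\}$ for some $0<R<\sup_\Om d$. The map $y\mapsto y+R\,\nu(y)$ is a homeomorphism of $\Ga$ onto $\Si$, and $y$ is the only nearest point of $y+R\,\nu(y)$.
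\end{lem}

\begin{proof}
By \eqref{varadhan}, $d$ equals a constant $R$ on $\Si$. The set $\RR^N\setminus\Si$ has two components, one of which contains $\Ga$. Let $\mathbf n$ be the unit normal to $\Si$ that points into this component.

If $y$ is a nearest point of $x\in\Si$, then $x$ minimizes the distance from $y$ on $\Si$, so $y-x$ is normal to $\Si$. The segment $(x,y]$ misses $\Si$, because $d<R$ on it. Hence $y=x+R\,\mathbf n(x)$. The map $x\mapsto y$ is thus well defined, continuous and proper. It is injective, since $x=y+R\,\nu(y)$. By invariance of domain, it is a homeomorphism onto $\Ga$. In particular, $\Si$ contains every point of $\Om$ at distance $R$ from $\Ga$. The points of the other component of $\RR^N\setminus\Si$ lie in $\Om$ and have $d>R$.
\end{proof}

\begin{thm}[Two curvature conditions]\label{th:curvatures}
Let $1<p<\infty$, and let $u$ have a time-invariant level surface at distance $R$ from $\Ga$. Then $\Ga$ is of class $C^\infty$, $\ka_j<1/R$ for all $j$, and $\Pi_\Ga$ is constant. If $p\ne2$, then $H$ is constant too.
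\end{thm}

\begin{proof}
By Lemma \ref{lem:parallel}, $\ka_j\le1/R$ on $\Ga$. The $C^1$ map $y\mapsto y+R\,\nu(y)$ has Jacobian $\Pi_\Ga$, and its image $\Si$ has positive $(N-1)$-dimensional measure. So the open set $\{\Pi_\Ga>0\}$ is not empty. Its points correspond to regular points of $\Si$, and hence $\Pi_\Ga$ is constant on it, by \eqref{amplitude}. This set is therefore also closed, and equals $\Ga$.

Locally, $\Ga$ is now the graph of a $C^2$ solution of the equation $\Pi_\Ga=\mbox{constant}$, which is smooth and is elliptic at that solution. By \cite[Lemma 17.16]{GT}, $\Ga$ is of class $C^\infty$.

Let $p\ne2$, and compare \eqref{main} at two points of $\Si$. Along any sequence of times tending to $0$, each of the functions $1,t,t^2,t^3,t^4\log t,t^4$ is negligible with respect to the preceding one. Hence $|\na H|$ is a constant $\ga$ on $\Ga$. Being closed in $\RR^N$, $\Ga$ is complete, so the integral curves of $\na H$ exist for all times. Along them, $H$ increases at the rate $\ga^2$. Since $H<(N-1)/R$, we must have $\ga=0$.
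\end{proof}

\subsection{A geometric rigidity theorem}

We say that a hypersurface is {\it uniformly saddle-shaped} if there is $\ve>0$ such that $\min_j\ka_j\le-\ve$ and $\max_j\ka_j\ge\ve$ at every point.

\begin{thm}\label{th:geometric}
Let $\Ga\subset\RR^N$ be a smooth, complete, connected and oriented hypersurface. Suppose that $\ka_j<1/R$ for all $j$, and that $H$ and $\Pi_\Ga$ are constant. Then $\Ga$ has constant principal curvatures, or it is uniformly saddle-shaped.
\end{thm}

\begin{proof}
The assumptions imply that the $\ka_j$ are bounded, and that the numbers $b_j=(1-R\ka_j)^{-1}$ lie between two positive constants. Since $H$ is constant, the second fundamental form $A=(h_{ij})$ has bounded covariant derivatives of all orders.

{\it Step 1: two identities.} We work in an orthonormal frame that diagonalizes $A$ at a given point. The tensor $h_{ijl}=\na_lh_{ij}$ is symmetric, and the Gauss and Codazzi equations give
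$$
\na_j\na_jh_{ii}-\na_i\na_ih_{jj}=\ka_i\ka_j(\ka_i-\ka_j).
$$
Differentiating twice the constants $H$ and $\log\det(I-RA)$, we get
$$
\sum_j\na_i\na_ih_{jj}=0,\qquad \sum_jb_j\na_i\na_ih_{jj}+R\sum_{j,l}b_jb_l\,h_{ijl}^2=0.
$$
Put $\mu_j=\ka_jb_j=(b_j-1)/R$ and $\cD=\sum_j\mu_j\na_j\na_j$. Subtracting the two equations and commuting derivatives, we obtain
\begin{equation}\label{simons}
\cD h_{ii}=-\sum_{j,l}b_jb_l\,h_{ijl}^2+\sum_j\mu_j\ka_j\,\ka_i(\ka_i-\ka_j).
\end{equation}
We sum over $i$ and use that $\mu_i-\mu_j=(\ka_i-\ka_j)b_ib_j$. This gives
\begin{equation}\label{trace}
\sum_{i,j,l}b_jb_l\,h_{ijl}^2=-\sum_{i<j}\ka_i\ka_j(\ka_i-\ka_j)^2b_ib_j .
\end{equation}

{\it Step 2: the limiting curvatures.} Suppose that $\Ga$ is not uniformly saddle-shaped. Then, along some sequence $y_n\in\Ga$, the ordered vector $\ka$ of the principal curvatures tends to a vector $\ka^*$ whose entries do not take both signs. The right-hand side of \eqref{trace} is non-negative, so all the non-zero entries of $\ka^*$ are equal.

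If all the entries of $\ka^*$ are equal, then $\ka\equiv\ka^*$ on $\Ga$, by the strict concavity of the logarithm. We may thus assume that $\ka^*$ has $k$ entries equal to some $\la\ne0$, with $1\le k\le N-2$, and that the others are zero. Set $\om=|\ka-\ka^*|$ and $b=(1-R\la)^{-1}$. We must show that $\om\equiv0$.

Where $\om$ is small, we write the curvatures close to $\la$ as $\la+\ve_i$, and those close to $0$ as $\de_\al$. From now on, Latin indices refer to the first group and Greek indices to the second. Let $\si=\sum\de_\al$. Since $H$ is constant, $\sum\ve_i=-\si$. Expanding the constant $\log\Pi_\Ga$ to second order, and using that $b-1=R\la b$, we get
\begin{equation}\label{sigma}
b\,\la\si=\tfrac12\,\bigl(b^2|\ve|^2+|\de|^2\bigr)+O(\om^3).
\end{equation}
Thus $\la\si$ is positive and comparable to $\om^2$ when $\om$ is small and non-zero.

The right-hand side of \eqref{trace} equals $-k\la^3b\,\si+O(\om^2)=O(\om^2)$. Hence $|\na A|\le C\om$ where $\om$ is small, and then on all of $\Ga$. The function $\om$ is Lipschitz, with $|\na\om|\le|\na A|\le C\om$. So either $\om\equiv0$, or $\om>0$ everywhere and $\log\om$ is Lipschitz. We assume the latter and seek a contradiction.

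Differentiating Simons' identity $\De A=HA^2-|A|^2A$, we see that $\na A$ solves a linear elliptic system whose coefficients are bounded with all their derivatives. Interior estimates give
\begin{equation}\label{derivatives}
|\na^rA|\le C_r\,\om\quad\mbox{ for every }r\ge1.
\end{equation}

{\it Step 3: a differential inequality.} Let $G$ be a smooth function on $\RR$, equal to $\la\tau+\tau^2/2$ for $\tau$ near $0$ and to $0$ near $\la$. Set $g=\tr G(A)$. Where $\om$ is small, $g=\la\si+|\de|^2/2$ is comparable to $\om^2$.

Since $b\ne1$, we can choose $c_1$ and $c_2$ so that the derivative of $\tilde G(\tau)=G(\tau)+c_1\tau+c_2\log(1-R\tau)$ vanishes at $0$ and at $\la$. Then $g-\tr\tilde G(A)$ is constant on $\Ga$, and $\tilde G'(A)=O(\om)$. With \eqref{derivatives}, this yields
\begin{equation}\label{g-bounds}
|\na^rg|\le C_r\,\om^2\quad\mbox{ for every }r\ge1.
\end{equation}

We now compute $\cD g$ where $\om$ is small. With $I,K,L$ running over all indices, and $G'[\cdot,\cdot]$ denoting the divided difference of $G'$, we have
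$$
\cD g=\sum_\al(\la+\de_\al)\,\cD h_{\al\al}+\sum_{I,K,L}\mu_L\,G'[\ka_I,\ka_K]\,h_{IKL}^2 .
$$
Put $X_1=\sum h_{ij\al}^2$, $X_2=\sum h_{i\al\be}^2$ and $X_3=\sum h_{\al\be\ga}^2$; all three are $O(\om^2)$. Note that $\mu_i=\la b+O(\om)$ and $\mu_\al=O(\om)$. The divided difference equals $1$ for two Greek indices, $0$ for two Latin indices, and $-1+O(\om)$ otherwise. So the second sum is
$$
\la b\,(X_2-2X_1)+O(\om^3).
$$
By \eqref{simons}, the first sum is
$$
-\la\,(b^2X_1+2bX_2+X_3)+k\la^3b\,|\de|^2-k\la^3b\,(\la\si+|\de|^2)+O(\om^3).
$$
Adding up and recalling \eqref{sigma}, we conclude that, for some $c>0$ and $\om$ small,
\begin{equation}\label{key}
\frac{\cD g}{\la b}=-(b+2)X_1-X_2-\frac{X_3}b-k\la^2\,(\la\si)+O(\om^3)\le-c\,\om^2 .
\end{equation}

{\it Step 4: the contradiction.} Move $y_n$ to the origin. A subsequence of the pointed hypersurfaces $(\Ga,y_n)$ converges smoothly, as immersions, to a complete hypersurface. Since $\om(y_n)\to0$ and $\log\om$ is Lipschitz, the limit has constant principal curvatures $\ka^*$. It is therefore a covering of a cylinder $S^k\times\RR^{N-1-k}$ (\cite{Se}).

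By \eqref{g-bounds}, a subsequence of $g/\om(y_n)^2$ converges in $C^2_{\rm loc}$ to a positive function $g_\infty$. The operator $\cD/(\la b)$ converges to the Laplacian along the factor $S^k$. By \eqref{key}, $g_\infty$ is a positive and strictly superharmonic function on a sphere or, if $k=1$, possibly on a line. No such function exists.
\end{proof}

\subsection{Classification for finite $p$}

\begin{thm}[Time-invariant level surfaces]\label{th:classification}
Let $1<p<\infty$, $p\ne2$, and let $\Om\subset\RR^N$ be a domain of class $C^2$ with connected boundary $\Ga$. Assume one of the following conditions:
\begin{enumerate}[(a)]
\item $N\le3$;
\item $\Ga$ is not uniformly saddle-shaped;
\item $\RR^N\setminus\Ga$ contains balls of arbitrarily large radius;
\item the area of $\Ga\cap B_r(0)$ is $o(r^N)$ along a sequence $r\to\infty$;
\item $\Ga$ is an entire graph.
\end{enumerate}
Then $u$ has a time-invariant level surface if and only if $\Ga$ is a hyperplane, a sphere or a spherical cylinder.
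\end{thm}

\begin{proof}
For these three kinds of boundary, uniqueness shows that $u$ depends only on $d$ and $t$. Conversely, suppose that there is a time-invariant level surface. By Theorem \ref{th:curvatures}, $H$ and $\Pi_\Ga$ are constant. It suffices to show that the principal curvatures are constant, since the complete hypersurfaces with this property are the three in the statement (\cite{Se}).

In case (a), the sum and the product of the numbers $1-R\ka_j$ are constant, and there are at most two of them. Case (b) is Theorem \ref{th:geometric}.

If a point lies at distance $r$ from $\Ga$, then at a nearest point all the curvatures are at most $1/r$, or all are at least $-1/r$. So (c) implies (b).

If (c) fails, every ball of some fixed radius meets $\Ga$. As the curvatures are bounded, $\Ga$ has area at least $c>0$ in each unit ball centered on it. Hence its area in $B_r(0)$ is at least $c'r^N$ for large $r$. So (d) implies (c).

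Finally, an entire graph with constant mean curvature is minimal, by the divergence theorem. A minimal graph has area $O(r^{N-1})$ in $B_r(0)$. So (e) implies (d).
\end{proof}

\begin{rem}{\rm
(i) Condition (c) holds, for instance, if $\Ga$ is bounded or lies in a half-space. Condition (b) holds if the curvatures fail to take both signs at a single point. We do not know whether the remaining case can occur for $N\ge4$.

(ii) If $\Ga$ is real analytic, an arbitrarily small piece of time-invariant surface suffices, provided it contains a regular point. Indeed, \eqref{main} makes $\Pi_\Ga$ and $|\na H|^2$ constant on an open subset of $\Ga$, and hence on $\Ga$. The inequalities $\ka_j<1/R$ persist because $\Pi_\Ga>0$, and the rest of the proof is unchanged.
}\end{rem}

\subsection{The case $p=\infty$}

Let $\rho=\sup_\Om d\in(0,\infty]$. For $0<r<\infty$, let $w_r(s,t)$ solve $w_t=w_{ss}$ on $(0,2r)$, with initial value $0$ and boundary value $1$. We set $w_\infty=E$. The function $w_r$ is strictly decreasing in $s\in[0,r]$, and it depends continuously on $r\in(0,\infty]$.

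\begin{thm}\label{th:infinity}
Let $p=\infty$. Then $u$ has a time-invariant level surface if and only if
\begin{equation}\label{web}
d\bigl(y+s\,\nu(y)\bigr)=s\quad\mbox{ for all }y\in\Ga\mbox{ and }0<s<\rho .
\end{equation}
In this case $u(x,t)=w_\rho(d(x),t)$.
\end{thm}

\begin{proof}
If $v(s,t)$ solves $v_t=v_{ss}$, then $v(|x-y|,t)$ is a viscosity solution of the equation in \eqref{problem} for $x\ne y$. The same holds at $x=y$ if $v$ is even in $s$. Let $c(y)$ be the supremum of the $s$ such that $d(y+s\nu(y))=s$. Then $\sup_\Ga c=\rho$. Comparing $u$ with the radial solution in the ball $B_r(y+r\nu(y))$, we get
\begin{equation}\label{above}
u(y+s\nu(y),t)\le w_r(s,t)\quad\mbox{ for }0\le s\le r\le c(y),\ r<\infty .
\end{equation}

Next, $w_\rho(d(x),t)$ is a subsolution. Let $\phi$ touch it from above at $(x_0,t_0)$, and let $y$ be a nearest point of $x_0$. If $d(x_0)<\rho$, then $\phi$ also touches the solution $w_\rho(|x-y|,t)$ from above, and the required inequality follows. If $d(x_0)=\rho$, then $\phi(\cdot,t_0)$ has a minimum at $x_0$, so $\na\phi=0$ there. Restricting $\phi$ to the segment $[y,x_0]$, we find that $\phi_t=\pa_s^2w_\rho(\rho,t_0)$ does not exceed the largest eigenvalue of $\na^2\phi$, as required. By comparison,
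\begin{equation}\label{below}
u(x,t)\ge w_\rho(d(x),t).
\end{equation}
If \eqref{web} holds, then \eqref{above} and \eqref{below} give $u=w_\rho(d,t)$. Hence $\{d=R\}$ is a time-invariant level surface for each $0<R<\rho$.

Conversely, let $\Si$ be time-invariant. By Lemma \ref{lem:parallel}, $\Si=\{y+R\nu(y):y\in\Ga\}$ with $R<\rho$, and $c\ge R$. Using \eqref{above} at points where $c$ approaches $\rho$, we see that $u\le w_\rho(R,t)$ on $\Si$.

Suppose that $c(y)<r<\rho$ for some $y$. On $\pa B_r(y)\cap\ol\Om$ we have $d<r$, and hence $d\le r'$ for some $0<r'<r$. Let $v$ solve $v_t=v_{ss}$ on $(0,r)$, with
$$
v(s,0)=0,\qquad v(0,t)=1,\qquad v(r,t)=w_\rho(r',t)>w_\rho(r,t).
$$
Then $w_\rho<v\le1$ for $0<s<r$ and $t>0$. By \eqref{below} and comparison in $\Om\cap B_r(y)$, we get
$$
u(y+R\nu(y),t)\ge v(R,t)>w_\rho(R,t),
$$
a contradiction. Thus $c\equiv\rho$, which is \eqref{web}.
\end{proof}

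\begin{rem}{\rm
For $\rho=\infty$, \eqref{web} says that $\RR^N\setminus\Om$ is convex. The exterior of a non-spherical ellipsoid therefore has time-invariant level surfaces, although it violates \eqref{weingarten}. For $\rho<\infty$, \eqref{web} describes the stadium-like domains that Crasta and Fragal\`a \cite{CF} met in the study of solutions of the $\infty$-torsion problem that depend only on $d$.
}\end{rem}

\appendix
\section{Viscosity solutions}

We use the notion of viscosity solution of \cite[Appendix A]{BM}, with the numbering of the arXiv version. At critical points, the operator is replaced by its semicontinuous envelopes; for $p=\infty$ these are the extreme eigenvalues of the Hessian. The solution $u$ is continuous on $\ol\Om\times[0,\infty)$ away from $\Ga\times\{0\}$. The following facts hold for $1<p\le\infty$.

\begin{enumerate}[(i)]
\item A bounded subsolution lies below a bounded supersolution, if it does so on the parabolic boundary (\cite[Theorem A.1]{BM}, after \cite{GGIS}). In Lemma \ref{lem:barriers} the region is bounded and one of the two functions is smooth, so there this follows directly from the definition.
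\item We have $0<u<1$ in $\Om\times(0,\infty)$, and $u$ is non-decreasing in $t$ (\cite[Remark A.2 and Lemma 2.4]{BM}).
\item Formula \eqref{varadhan} holds uniformly on compact subsets of $\ol\Om$ (\cite[Theorem 2.11]{BM}). Its proof uses the regularity of $\Ga$ only near the nearest points of the given compact set.
\end{enumerate}

The functions that we compare are discontinuous where the boundary meets $t=0$. To deal with this, one compares the subsolution at time $t$ with the supersolution at time $t+\tau$, and then lets $\tau\to0^+$. By (ii), the shift preserves the inequalities on the lateral boundary. At the points of discontinuity, the shifted supersolution is at least $1$, while the upper limit of the subsolution is at most $1$.

\end{document}
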